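\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[height=22cm,width=16.5cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\bt}{{\bf t}}
\newcommand{\Vl}{{\rm Vira}_{\rm like}}
\newcommand{\Vf}{{\rm Vira}_{\rm full}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
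\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[The full Virasoro-like algebra]{The Full Virasoro-like Algebra of a Frobenius Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Yang, Zhang and Zhou showed that the modes of degree at least $-1$ of the regularized stress tensor of a Frobenius manifold span, with the identity, a Lie algebra. We determine the Lie algebra generated by the modes of all degrees, allowing half-integers in the spectrum. It has four generators and explicit commutation relations, and one nonnegative integer classifies it up to isomorphism. We also give a closed formula for all structure constants of the Virasoro-like algebra, and we classify the quadratic constraints on the genus-zero free energy of an arbitrary Frobenius manifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

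\section{Introduction}
Fix a Frobenius manifold $M$ of dimension $l$, with flat metric $\eta$ and spectrum $(\mu,R)$ \cite{Du1,Du2}. As in \cite{LYZZ}, $\mu={\rm diag}(\mu_1,\dots,\mu_l)$ is diagonal. For $k\ge0$ put $\tilde t^{\alpha,k}=t^{\alpha,k}-\delta^{\alpha,1}\delta^{k,1}$ and
\[
a_{\alpha,k+1/2}=\e\frac{\p}{\p t^{\alpha,k}},\qquad
a_{\alpha,-k-1/2}=\e^{-1}(-1)^k\eta_{\alpha\beta}\tilde t^{\beta,k}.
\]
Repeated Greek indices are summed, and $a_p$ is the row $(a_{1,p},\dots,a_{l,p})$. The {\it regularized stress tensor} $T(\lambda;\nu)=\sum_{m\in\ZZ}L_m(\nu)\lambda^{-m-2}$ of Dubrovin and Zhang \cite{DZ2} has the modes
\begin{align}
L_m(\nu)&=\frac12\sum_{\substack{p,q\in\ZZ+1/2,\ j\ge0\\ p+q+j=m}}:a_pN^p_q(j,\nu)\eta^{-1}a_q^T:+\frac{\delta_{m,0}}4\tr\Bigl(\frac14-\mu^2\Bigr),\label{Lm}\\
N^p_q(j,\nu)&=\frac1\pi\bigl(e^{R\p_\nu}\bigr)_j\Bigl(\Gamma(\mu+\nu+p+j+1)\cos\pi(\mu+\nu)\,\Gamma(-\mu-\nu+q+1)\Bigr)\label{N}
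\end{align}
(see \cite[Section 2]{LYZZ}). Here $(\,\cdot\,)_j$ is the component on which $\ad\mu$ acts by $j$, and the normal ordering moves derivatives to the right. The coefficients of $L_m(\nu)$ are even rational functions of $\nu$, so there is a Laurent expansion
\[
L_m(\nu)=\sum_kL_{m,2k}\,\nu^{2k},\qquad m\in\ZZ.
\]

For $m\ge-1$ only the terms $0\le k\le[(m+1)/2]$ occur. The main theorem of Liu, Yang, Zhang and Zhou \cite[Theorem 1]{LYZZ} says that these operators and $\id$ span a Lie algebra $\Vl$, the {\it Virasoro-like algebra}:
\begin{equation}\label{old}
[L_{m,2k},L_{n,2\ell}]=\sum_{h=k+\ell}^{[(m+n+1)/2]}c_{m,2k,n,2\ell,2h}\,L_{m+n,2h},\qquad m,n\ge-1,
\end{equation}
with the one exception $[L_{1,2},L_{-1,0}]=-l/2$. The constants do not depend on $M$. They are characterized in \cite{LYZZ} by a polynomial identity, which is solved there for several families of indices.

This theorem covers half of the modes. For the other half, Dubrovin and Zhang \cite[Theorem 1]{DZ1} proved that the $L_{m,0}$, $m\in\ZZ$, satisfy the Virasoro relations with central charge $l$, provided that no $\mu_\alpha$ lies in $\ZZ+\frac12$. That hypothesis excludes, for example, the quantum cohomology of every variety of odd dimension.

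We treat all modes without this hypothesis. Define the {\it full Virasoro-like algebra} $\Vf$ to be the Lie algebra generated by all $L_{m,2k}$, $m,k\in\ZZ$. Let $V_{1/2}\subset\CC^l$ be the sum of the eigenspaces of $\mu$ with eigenvalues in $\ZZ+\frac12$, and put
\[
r=r(M):=\min\{i\ge0\mid R^iV_{1/2}=0\}.
\]
The hypothesis of \cite{DZ1} is $r=0$. For the quantum cohomology of $\mathbb P^d$ with $d$ odd, $r=d+1$.

The answer is expressed through a commutative ring $\OO_r$. An element $f\in\OO_r$ consists of a rational function $\bar f(x)$ whose finite poles are integers, together with jets $f_j\in\CC[x]/(x-j)^r$, $j\in\ZZ$, such that $f_j$ is the Taylor jet of $\bar f$ for all but finitely many $j$. Thus $\OO_0$ is simply a ring of rational functions. Polynomials, with their Taylor jets, form a subring of $\OO_r$, and the substitutions $x\mapsto\pm x+n$, $n\in\ZZ$, act on $\OO_r$. Let $\deg f$ be the order of growth of $\bar f$ at infinity, with $\deg f=-\infty$ if $\bar f=0$. Set
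\begin{align*}
W_m&=\{f\in\OO_r\mid f(-x-m)=(-1)^{m+1}f(x),\ \deg f\le m+1\},\qquad m\ne0,\\
W_0&=\{F\in\OO_r\mid F(1-x)=F(x),\ \deg F\le2\}.
\end{align*}
For every $n\in\ZZ$ we write $(x)_n$ for the rational function $\Gamma(x+n)/\Gamma(x)$. The element $x+\nu$ is invertible in $\OO_r((\nu))$, by \eqref{resolvent} below, so we can define $p_{m,k}\in\OO_r$ by
\begin{equation}\label{pmk}
(x+\nu)_{m+1}=\sum_kp_{m,k}(x)\,\nu^k,\qquad m\in\ZZ.
\end{equation}

\begin{theorem}\label{main}
Let $M$ be an arbitrary Frobenius manifold.

{\rm(a)} There are injective linear maps $f\mapsto L_m[f]$ on $W_m$, $m\ne0$, and $F\mapsto K[F]$ on $W_0$, such that
\begin{equation}\label{decomp}
\Vf=K[W_0]\oplus\bigoplus_{m\ne0}L_m[W_m].
\end{equation}
One has $L_{m,2k}=L_m[p_{m,2k}]$ for $m\ne0$, $L_{0,0}=K[x(x-1)/2]$ and $K[1]=-\frac l2\,\id$. The $K[F]$ commute with each other, and for nonzero $m,n$
\begin{align}
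\bigl[L_m[f],L_n[g]\bigr]&=L_{m+n}\bigl[f(x)g(x+m)-f(x+n)g(x)\bigr],\qquad m+n\ne0,\label{br1}\\
\bigl[L_m[f],L_{-m}[g]\bigr]&=K\Bigl[\,\sum_{i=0}^{m-1}f(x+i-m)g(x+i)\Bigr],\qquad m>0,\label{br2}\\
\bigl[K[F],L_n[g]\bigr]&=L_n\bigl[\bigl(F(x+1)-F(x)-F(x+n+1)+F(x+n)\bigr)g(x)\bigr].\label{br3}
\end{align}

{\rm(b)} The Lie algebra $\Vf$ is generated by $L_{-2,0}$, $L_{-1,0}$, $L_{2,0}$ and $L_{1,2}$.

{\rm(c)} Two Frobenius manifolds $M$, $M'$ have isomorphic full Virasoro-like algebras if and only if $r(M)=r(M')$. In that case there is an isomorphism matching all the operators $L_{m,2k}$.
\end{theorem}

We prove this in Section~\ref{s3}. The subalgebra $\Vl$ is the part of \eqref{decomp} in which $f$ and $F$ are polynomials. Part (b) extends Dubrovin's observation on the generators of $\Vl$, recorded in \cite{LYZZ}.

\begin{remark}
The literal extension of \eqref{old} to all $m,n$ fails for every $M$. Indeed, $[L_{1,2},L_{-2,0}]=L_{-1}[f]$ with $\bar f=\frac1x-\frac1{x-1}$, whereas $L_{-1}(\nu)=L_{-1}[1]$. This is why $\Vf$ is defined by generation. If $r>0$, even the relation $[L_{1,0},L_{-2,0}]=3L_{-1,0}$ acquires a correction; see \eqref{anomaly}.
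\end{remark}

Our second result evaluates all the constants in \eqref{old}. Introduce the finite sum
\[
\Xi_{m,n}(\nu,\tilde\nu;s)=e^{\nu s}\sum_{j=0}^{n+1}\binom{n+1}{j}(\tilde\nu-\nu-1)_j\,(m+n+2)_{1-j}\,(1-e^{-s})^{j-1}.
\]

\begin{theorem}\label{constants}
For $m,n\ge-1$ and $0\le2h\le m+n+1$,
\[
c_{m,2k,n,2\ell,2h}=(2h)!\;{\rm Coef}\Bigl(\Xi_{m,n}(\nu,\tilde\nu;s)-\Xi_{n,m}(\tilde\nu,\nu;s),\ \nu^{2k}\tilde\nu^{2\ell}s^{2h}\Bigr).
\]
\end{theorem}

The proof is in Section~\ref{s4}. The commutators with the Faber--Pandharipande operators $L_{2k-1,2k}$ \cite{FP} were computed earlier in \cite{LYZZ}; see also \cite{Wang}.

We next characterize $\Vl$ by its action in genus zero. Take $M$ to be a connected domain of flat coordinates $v$, fix a calibration, and let $\F_0(\bt)$ be the genus-zero free energy. Denote by $\Q$ the Lie algebra of all quadratic operators $L$ (see Section~\ref{s2}) such that
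\begin{equation}\label{g0}
e^{-\e^{-2}\F_0}\,L\bigl(e^{\e^{-2}\F_0}\bigr)={\rm O}(1),\qquad\e\to0.
\end{equation}
The inclusion $\Vl\subset\Q$ is \cite[Theorem 2]{LYZZ}, which builds on \cite{EHX,LT,DZ1}. For semisimple $M$, Liu, Rossi, Yang and Zhang \cite{LRYZ} attach to each operator satisfying \eqref{g0} an integrable deformation of the Principal Hierarchy. One would therefore like to know all such operators.

Let $Y_v(z)=\Phi(v;1/z)z^{-\mu}z^{-R}$ be the fundamental solution of the deformed flat connection given by the calibration. We have inverted the spectral parameter, so the pole of second order is at $z=0$. Let $\GG$ be the algebra of constant matrices $G$ such that, for each $v$, the function $Y_vGY_v^{-1}$ has {\it moderate growth}: it is bounded by a power of $1/|z|$ as $z\to0$ in every sector of finite opening on the universal cover of $\CC^*$.

\begin{theorem}\label{complete}
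For every calibrated Frobenius manifold the following statements hold.

{\rm(a)} $\Q\cap\Vf=\Vl$.

{\rm(b)} $\Q=\Vl$ if and only if $\GG$ consists of scalar matrices.

{\rm(c)} Suppose that $M$ is generically semisimple, with Stokes matrix $\mathbb S$. Let $c$ be the number of connected components of the graph on $\{1,\dots,l\}$ that joins $i$ and $j$ when $\mathbb S_{ij}\ne0$. Then $\Q/\CC\,\id$ is a direct sum of $c$ copies of $\Vl/\CC\,\id$, and $\Q=\Vl$ if and only if $c=1$.
\end{theorem}

This follows from a description of $\Q$ for arbitrary $M$, Proposition~\ref{allQ} in Section~\ref{s5}. Corollary~\ref{examples} gives two large classes with $c=1$.

The formalism we use is known. Getzler \cite{Ge} described the Virasoro operators by pseudodifferential symbols, computed the resulting cocycle, and considered the filtration defined by $\ad L_{-1,0}$. The loop space form of this calculus and the Lagrangian cone of $\F_0$ are due to Givental \cite{Gi1,Gi2}. For polynomial $f,g$, the bracket \eqref{br1} is, up to sign, that of differential operators on the circle. Representations of that algebra and of its classical subalgebras by infinite matrices over $\CC[u]/(u^r)$ were studied by Kac and Radul \cite{KR} and by Kac, Wang and Yan \cite{KWY}. The main work in Theorem~\ref{main} is to find exactly which nonpolynomial symbols are generated, and to recover $r$ from the abstract Lie algebra.

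\medskip
\noindent{\bf Organization of the paper.} Section~\ref{s2} computes the symbols of all modes of $T(\lambda;\nu)$. Sections~\ref{s3}, \ref{s4} and \ref{s5} contain the proofs of Theorems~\ref{main}, \ref{constants} and \ref{complete}, respectively.

\section{Symbols of the regularized stress tensor}\label{s2}

\subsection{Review of quadratic operators}
Let $V=\CC^l$, with basis $e_\alpha$ and bilinear form $\eta$. Write $\HH=V((z^{-1}))=\HH_+\oplus\HH_-$, where $\HH_+=V[z]$ and $\HH_-=z^{-1}V[[z^{-1}]]$, and let $\pi_\pm$ be the two projections. Give $\HH$ the $z^{-1}$-adic topology and the symplectic form
\[
\omega(e_\alpha z^i,e_\beta z^j)=(-1)^i\eta_{\alpha\beta}\,\delta_{i+j,-1}.
\]
A star denotes the adjoint with respect to $\omega$. Extend $a(e_\alpha z^k):=a_{\alpha,k+1/2}$ linearly. Then $[a(h),a(h')]=\omega(h,h')$.

For a continuous endomorphism $A$ of $\HH$ put
\begin{equation}\label{hat}
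\widehat A=\frac12\sum_{k\in\ZZ}(-1)^k\eta^{\alpha\beta}:a(Ae_\alpha z^k)\,a(e_\beta z^{-k-1}):\,.
\end{equation}
Commuting $a(h)$ with each of the two factors gives $[a(h),\widehat A\,]=\frac12a\bigl((A-A^*)h\bigr)$. Hence $\widehat A$ depends only on the skew part of $A$, and determines that part. A {\it quadratic operator} is an operator $\widehat A+{\rm const}$ with $A^*=-A$. Equivalently, it has the form
\[
\e^2\sum a^{\alpha,i;\beta,j}\frac{\p^2}{\p t^{\alpha,i}\p t^{\beta,j}}+\sum b^{\alpha,i}_{\beta,j}\,\tilde t^{\beta,j}\frac{\p}{\p t^{\alpha,i}}+\e^{-2}\sum c_{\alpha,i;\beta,j}\,\tilde t^{\alpha,i}\tilde t^{\beta,j}+{\rm const},
\]
where the first sum is finite, the second is finite for each $j$, and the third is arbitrary. For skew $A,B$, Wick's formula reads (cf.~\cite{Ge,Gi1})
\begin{equation}\label{wick}
[\widehat A,\widehat B]=\widehat{[B,A]}-\frac12\tr\bigl(\pi_+A\pi_-B\pi_+-\pi_+B\pi_-A\pi_+\bigr).
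\end{equation}

\subsection{The symbol of $L_m(\nu)$}
The spectrum satisfies
\[
\eta^{-1}\mu^T\eta=-\mu,\qquad R=\sum_{j\ge1}R_j,\qquad[\mu,R_j]=jR_j,\qquad\eta^{-1}R_j^T\eta=(-1)^{j+1}R_j.
\]
Define
\[
D=D_0+\RR,\qquad D_0=z\p_z+\tfrac12+\mu,\qquad\RR=z^{-\mu}Rz^\mu=\sum_jR_jz^{-j}.
\]
The operator $\RR$ is nilpotent and commutes with $D_0$ and $z$. Each of $z$, $D_0$, $\RR$ is skew. The space $V[z,z^{-1}]$ is the direct sum of the finite-dimensional eigenspaces $H_\xi$ of $D_0$, and $zH_\xi=H_{\xi+1}$. For $j\in\ZZ$ we have $H_j=z^{j-1/2-\mu}V_{1/2}$, so the minimal polynomial of $D$ on $H_j$ is $(x-j)^r$.

For $f\in\OO_r$, let $f(D)$ act by $\bar f(D)$ on $H_\xi$ if $\xi\notin\ZZ$, and by $f_j(D)$ on $H_j$ if $j\in\ZZ$. This operator does not raise powers of $z$, so it extends continuously to $\HH$. The map $f\mapsto f(D)$ is a ring homomorphism. It is injective: if $f(D)=0$, then all jets of $f$ vanish and $\bar f$ has infinitely many zeros. Moreover,
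\begin{equation}\label{calc}
f(D)z^m=z^mf(D+m),\qquad\bigl(z^mf(D)\bigr)^*=(-1)^mz^mf(-D-m).
\end{equation}
Nonzero operators $z^mf(D)$ with different $m$ are linearly independent, because they shift $\xi$ by different amounts.

Write $\Delta f=f(x+1)-f(x)$ and $\nabla f=f(x)-f(x-1)$. The maps in Theorem~\ref{main} are
\begin{equation}\label{defLK}
L_m[f]=\widehat{z^mf(D)},\qquad K[F]=L_0[\Delta F]-\frac12\sum_{\alpha=1}^lF\bigl(\mu_\alpha+\tfrac12\bigr).
\end{equation}
If $\mu_\alpha+\frac12$ is an integer, then $r\ge1$ and the value of $F$ is read from its jet. By \eqref{calc}, the operators $z^mf(D)$ and $(\Delta F)(D)$ are skew for $f\in W_m$, $m\neq0$, and $F\in W_0$.

We need a basis of $\OO_r$. Let $\iota\in\OO_r$ have rational part $0$, jet $1$ at $0$, and all other jets $0$. For $k\ge1$ let $\varphi_k$ have rational part $x^{-k}$, jet $0$ at $0$, and the Taylor jets elsewhere. For $k\le0$ let $\varphi_k=-x^{-k}\iota$; this vanishes for $k\le-r$. By partial fractions, the elements
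\begin{equation}\label{basis}
x^i\quad(i\ge0),\qquad\varphi_k(x-j)\quad(k>-r,\ j\in\ZZ)
\end{equation}
form a basis. In particular $\Delta$ and $\nabla$ are injective on $\OO_r/\CC[x]$. We have $\varphi_k(-x)=(-1)^k\varphi_k(x)$ and
\begin{equation}\label{resolvent}
x\varphi_k=\varphi_{k-1}+\delta_{k,1},\qquad\text{whence}\qquad(x+\nu)^{-1}=\sum_{k>-r}(-\nu)^{k-1}\varphi_k.
\end{equation}

\begin{lemma}\label{symbol}
For all $m\in\ZZ$,
\[
L_m(\nu)=\sum_kL_m[p_{m,2k}]\,\nu^{2k}+\frac{\delta_{m,0}}4\tr\Bigl(\frac14-\mu^2\Bigr).
\]
If $m\ne0$, then $p_{m,2k}\in W_m$. For $m=0$ the right-hand side is $K[x(x-1)/2]$.
\end{lemma}

\begin{proof}
Put $q=-i-\frac12$ in \eqref{N} and use $p+j=m-q$. The reflection formula for $\Gamma$ gives
\[
N^p_q(j,\nu)=(-1)^i\bigl(e^{R\p_\nu}\bigr)_j\bigl(\mu+\nu+i+\tfrac12\bigr)_{m+1}.
\]
By Taylor's formula, this is $(-1)^i$ times the block $Vz^i\to Vz^{i+m-j}$ of $z^m(D+\nu)_{m+1}$. So the sum in \eqref{Lm} is \eqref{hat} with $A=z^m(D+\nu)_{m+1}$, whose Laurent expansion is $\sum_kz^mp_{m,k}(D)\nu^k$.

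The identity $(-x-m)_{m+1}=(-1)^{m+1}(x)_{m+1}$ gives
\begin{equation}\label{parity}
p_{m,k}(-x-m)=(-1)^{m+1+k}p_{m,k}(x).
\end{equation}
Thus the terms with odd $k$ are self-adjoint and do not contribute. The rational part of $p_{m,k}$ is $\frac1{k!}\p_x^k(x)_{m+1}$ for $k\ge0$ and is zero for $k<0$, so $\deg p_{m,k}\le m+1$. The last assertion follows from \eqref{defLK}.
\end{proof}

For $m\ge-1$ and $0\le2k\le m+1$, the polynomial $p_{m,2k}$ has degree $m+1-2k$. These polynomials therefore form a basis of the polynomials $f$ of degree at most $m+1$ with $f(-x-m)=(-1)^{m+1}f(x)$. Hence
\begin{equation}\label{A0}
\Vl=\CC\,\id\oplus\{\widehat A\mid A\in\mathcal A_0,\ A^*=-A\},
\end{equation}
where $\mathcal A_0$ is the span of the operators $z^mf(D)$ with $f\in\CC[x]$ and $\deg f\le m+1$.

\section{The full Virasoro-like algebra}\label{s3}

We first compute the commutators, then prove the generation statement, and finally recover the integer $r$.

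\begin{proposition}\label{brackets}
The maps \eqref{defLK} are injective on the spaces $W_m$. The right-hand side of \eqref{decomp} is a direct sum, and it is a Lie algebra with the commutators stated in Theorem~\ref{main}{\rm(a)}.
\end{proposition}

\begin{proof}
If $\Delta F=0$, then $F$ is a constant and $K[F]=-lF/2$. The other assertions on injectivity and directness follow from Section~\ref{s2}.

Let $A=z^mf(D)$ and $B=z^ng(D)$ be skew, where $m$ and $n$ may be zero. By \eqref{calc},
\[
[B,A]=z^{m+n}\bigl(f(D)g(D+m)-f(D+n)g(D)\bigr).
\]
The projections $\pi_\pm$ preserve each $H_\xi$, so the trace in \eqref{wick} vanishes if $m+n\ne0$. This proves \eqref{br1} and \eqref{br3}. The resulting symbol has the symmetry of $W_{m+n}$, since $[B,A]$ is skew. Its leading terms cancel, so its degree is at most $\deg f+\deg g-1\le m+n+1$.

Now let $n=-m\le0$. Then $\pi_+B\pi_-=0$. Terms containing $\RR$ lower the power of $z$ and do not contribute to the remaining trace. Therefore
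\[
\tr(\pi_+A\pi_-B\pi_+)=\sum_{\alpha=1}^lF\bigl(\mu_\alpha+\tfrac12\bigr),\qquad F(x):=\sum_{i=0}^{m-1}h(x+i),\quad h(x):=f(x-m)g(x).
\]
Also $[B,A]=h(D+m)-h(D)=(\Delta F)(D)$. So the commutator is $K[F]$, which is zero when $m=0$. Finally $h(m-x)=h(x)$ and $\deg h\le2$, so $F\in W_0$.
\end{proof}

For instance, let $r=0$, $f=(x)_{m+1}$ and $g=(x)_{1-m}$. Then $h=x(x-m)$ and $F=mx(x-1)-(m^3-m)/6$. We recover the relation $[L_{m,0},L_{-m,0}]=2mL_{0,0}+l(m^3-m)/12$ of \cite{DZ1}.

Let $\g$ be the Lie algebra generated by
\[
L_{-2,0}=L_{-2}[\varphi_1(x-1)],\quad L_{-1,0}=L_{-1}[1],\quad L_{2,0}=L_2[(x)_3],\quad L_{1,2}=L_1[1].
\]
It is graded, and its component of degree $m$ corresponds to a subspace $\g_m\subset W_m$. We shall show that $\g_m=W_m$ for all $m$. By Proposition~\ref{brackets},
\begin{equation}\label{ladder}
\begin{aligned}
\bigl[L_{1,2},L_n[g]\bigr]&=L_{n+1}[\Delta g]\quad(n\ge1),&\qquad\bigl[L_{1,2},L_{-1}[F]\bigr]&=K[F],\\
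\bigl[L_n[g],L_{-1,0}\bigr]&=L_{n-1}[\nabla g]\quad(n\le-1),&\bigl[L_{1,2},K[F]\bigr]&=L_1[\Delta^2F].
\end{aligned}
\end{equation}

\begin{lemma}\label{poly}
The space $\g_m$ contains all polynomials in $W_m$. If $m\ne0$, it contains $p_{m,0}$.
\end{lemma}

\begin{proof}
By the Virasoro relations for $m,n\ge-1$, the operators $L_{-1,0}$ and $L_{2,0}$ generate all $L_{m,0}$ with $m\ge-1$. With $L_{1,2}$ and $K[1]$, this gives all polynomials in $W_{-1}$, $W_0$ and $W_1$. For $m\ge1$, the map $\Delta$ sends the polynomials in $W_m$ onto the polynomials of degree at most $m$ in $W_{m+1}$. Adding $p_{m+1,0}$ completes the induction. For $m\le-2$ there are no nonzero polynomials in $W_m$, and $p_{m,0}\in\g_m$ follows from $\nabla p_{m,0}=(m+1)p_{m-1,0}$.
\end{proof}

\begin{lemma}\label{low}
We have $\g_{-1}=W_{-1}$ and $\g_0=W_0$.
\end{lemma}

\begin{proof}
By \eqref{ladder} and \eqref{br3},
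\begin{equation}\label{mult}
g,F\in\g_{-1}\quad\Longrightarrow\quad g\cdot\Delta\nabla F\in\g_{-1}.
\end{equation}
Put $\beta_{k,j}=\varphi_k(x-j)+\varphi_k(1-x-j)$. The space $W_{-1}$ is spanned by $1$ and the $\beta_{k,j}$ with $k>-r$, $j\ge1$. We have
\[
\Delta\nabla\beta_{k,j}=\beta_{k,j+1}-2\beta_{k,j}+\beta_{k,j-1},\qquad\beta_{k,0}=(-1)^k\beta_{k,1}.
\]
Taking $g=1$ in \eqref{mult}, we see that $\g_{-1}$ contains all $\beta_{k,j}$ as soon as it contains $\beta_{k,1}$.

The case $k=1$ follows from $[L_{-2,0},L_{1,2}]=L_{-1}[\beta_{1,1}]$.

Next consider $k\le0$. From \eqref{br1} and $x\varphi_1=1-\iota$ we get
\begin{equation}\label{anomaly}
[L_{1,0},L_{-2,0}]=3L_{-1,0}-L_{-1}[b],\qquad b=(1+x)\iota(x)+(2-x)\iota(x-1).
\end{equation}
So $b\,(\Delta\nabla b)^i\in\g_{-1}$ for all $i\ge0$. These elements have rational part zero and zero jets outside $\{0,1\}$. Their jets at $0$ are $(1+x)(-1-3x)^i$, which span $\CC[x]/(x^r)$. The jet at $1$ is determined by symmetry. Hence $\beta_{k,1}\in\g_{-1}$ for all $k\le0$.

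For $k\ge2$ we use induction on $k$. The space $\g_{-1}$ contains
\[
\beta_{k-1,1}\cdot\Delta\nabla\beta_{1,1}=\beta_{k-1,1}\,(\beta_{1,2}-3\beta_{1,1}).
\]
This differs from $-3\beta_{k,1}$ by an element of $W_{-1}$ whose poles have order less than $k$. That element lies in $\g_{-1}$ by the previous cases, so $\beta_{k,1}\in\g_{-1}$.

Finally, $W_0=W_{-1}\oplus\CC\,x(x-1)$, so $\g_0=W_0$ by \eqref{ladder} and Lemma~\ref{poly}.
\end{proof}

\begin{lemma}\label{high}
We have $\g_m=W_m$ for $m\ge1$ and for $m\le-2$.
\end{lemma}

\begin{proof}
Say that $f\in\OO_r$ has {\it order at most $k$} if its expansion in the basis \eqref{basis} involves no $\varphi_i$ with $i>k$. In that case let $\sigma_k(f)=(c_j)_{j\in\ZZ}$ be the finitely supported sequence of coefficients of the $\varphi_k(x-j)$. The elements of order at most $-r$ are the polynomials. By Lemma~\ref{poly} and induction on the order, it suffices to show, for each $k>-r$, that the elements of order at most $k$ in $\g_m$ and in $W_m$ have the same image under $\sigma_k$.

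Let $\tau f=(-1)^{m+1}f(-x-m)$. This involution preserves orders. It acts on the sequences $\sigma_k(f)$ by $(c_j)\mapsto((-1)^{m+1+k}c_{-m-j})$. Every linear functional on the $\tau$-invariant sequences has the form $c\mapsto\sum_j\chi(j)c_j$ with a $\tau$-invariant function $\chi:\ZZ\to\CC$. Suppose that $\chi$ annihilates the image of $\g_m$. We must show that it annihilates the image of $W_m$.

Write $p=p_{m,0}$, so that $\bar p=(x)_{m+1}$. Define two linear maps on $\OO_r$ by
\[
T_1F=\begin{cases}\Delta^{m+1}F,&m\ge1,\\ \nabla^{-m-1}F,&m\le-2,\end{cases}
\qquad T_2F=p(x)\bigl((\Delta F)(x+m)-(\Delta F)(x)\bigr).
\]
Both map $W_{-1}$ into $\g_m$, by Lemmas~\ref{poly} and~\ref{low}, \eqref{ladder} and \eqref{br3}. Both intertwine $F(x)\mapsto F(1-x)$ with $\tau$. So $T_i\beta_{k,j}=(1+\tau)T_i\varphi_k(x-j)$. It follows that $\chi$ annihilates $\sigma_k\bigl(T_i\varphi_k(x-j)\bigr)$ whenever $T_i\varphi_k(x-j)$ has order at most $k$.

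For $T_1$ this applies to all $j$, and says that the finite difference of $\chi$ of order $|m+1|$ vanishes. Thus $\chi$ is a polynomial of degree less than $|m+1|$.

Suppose that $m\ge1$ or $k\ne1$. For every large integer $i$, the element $(p-\bar p(i))\varphi_k(x-i)$ has order at most $k-1$. For $m\ge1$ this follows from \eqref{resolvent}. For $k\ge2$ it holds because $\bar p$ has only simple poles. For $k\le0$ it holds because the product is a jet at the single point $i$. So the condition for $T_2$ applies to all large $j$. With $\psi=\bar p\chi$ it reads
\[
\psi(j)-\psi(j-1)=\psi(j-m)-\psi(j-m-1).
\]
The rational function $\nabla\psi$ is then periodic, hence constant, and $\psi$ is a polynomial of degree at most $1$. If $\chi\ne0$, however, then $\psi\ne0$, with $\deg\psi\ge2$ for $m\ge1$ and $\deg\psi<0$ for $m\le-2$. Therefore $\chi=0$.

There remains the case $m\le-2$, $k=1$. Let $f\in W_m$ have order at most $1$, with $\sigma_1(f)=(c_j)$. At infinity,
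\[
\bar f=\sum_j\frac{c_j}{x-j}=\sum_{i\ge0}x^{-i-1}\sum_jc_jj^i.
\]
Since $\deg f\le m+1$, the moments $\sum_jc_jj^i$ vanish for $i<-m-2$. For $f=p$ the moment with $i=-m-2$ equals $1$. The polynomial $\chi$ has degree at most $-m-2$ and annihilates $\sigma_1(p)$, so its degree is less than $-m-2$. Hence it annihilates every such $\sigma_1(f)$.
\end{proof}

To prove part (c) of Theorem~\ref{main} we identify an ideal intrinsically. Give $\bigoplus_{m\in\ZZ}\OO_0$ the graded bracket defined by the formula in \eqref{br1} for all $m,n$. Sending $L_m[f]$ to $\bar f$ in degree $m$, and $K[F]$ to $\Delta\bar F$ in degree $0$, defines a homomorphism $\rho$ from $\g$ to this Lie algebra.

\begin{lemma}\label{algebraic}
An element $X\in\g$ lies in $\ker\rho$ if and only if $q(\ad X)=0$ for some nonzero polynomial $q$.
\end{lemma}

\begin{proof}
If $X=\widehat A+{\rm const}$ lies in $\ker\rho$, then $A$ has finite rank. Left and right multiplication by $A$ commute, and each satisfies a polynomial equation. So does their difference. Hence some nonzero polynomial in $\ad X$ maps $\g$ into $\CC\,\id$, and one more factor $\ad X$ gives zero.

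Conversely, let $q(\ad X)=0$. Suppose that the highest component $f$ of $\rho(X)$ has degree $m>0$. Taking highest components, we see that a power of $\ad f$ annihilates the element $\bar\beta_{1,j}$ of degree $-1$, for each $j$. Choose $j\ge1$ so large that $f$ has no zero or pole on $[j-1,\infty)$. If $g$ lies in degree $n\ge-1$ and its largest pole in $[j,\infty)$ is $j$, then the same is true of $f(x)g(x+m)-f(x+n)g(x)$ in degree $n+m$. So no power of $\ad f$ annihilates $\bar\beta_{1,j}$, a contradiction. The same argument, applied to the smallest pole $1-j$ and to degrees $n\le-1$, shows that $\rho(X)$ has no component of negative degree.

Thus $\rho(X)$ is an odd rational function $\phi$ in degree $0$. It acts in degree $n$ as multiplication by $\phi(x)-\phi(x+n)$, which must therefore be a constant root of $q$. The case $n=1$ gives $\phi=\gamma x$ for a constant $\gamma$. Then $q(-\gamma n)=0$ for all $n\neq0$, so $\gamma=0$.
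\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{symbol} and Proposition~\ref{brackets}, the right-hand side of \eqref{decomp} contains $\Vf$, which contains $\g$. By Lemmas~\ref{low} and~\ref{high} the three algebras coincide. This proves (a) and (b). The spaces $W_m$, the elements $p_{m,k}$ and the commutators depend only on $r$, so equal values of $r$ give the isomorphism in (c).

It remains to recover $r$ from the abstract Lie algebra. A central element commutes with $L_{0,0}$, so it is some $K[F]$. It also commutes with $L_{-1,0}$, so $\Delta\nabla F=0$, and $F\in W_0$ is constant. The center is therefore $\CC\,\id$. By Lemma~\ref{algebraic}, the quotient $\mathfrak k=\ker\rho/\CC\,\id$ is an invariant of the Lie algebra. It is zero if $r=0$.

Let $r\ge1$. Put $E_{ij}=z^{i-j}\iota(D-j)$ and $u=\RR$. The $E_{ij}$ are matrix units, and
\[
E_{ij}^*=(-1)^{i-j}E_{-j,-i},\qquad u^*=-u.
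\]
The map $\widehat A\mapsto-A$ identifies $\mathfrak k$ with the skew, traceless $\ZZ\times\ZZ$ matrices over $\CC[u]/(u^r)$ that have finitely many nonzero entries. The trace condition expresses that the diagonal part is a difference $\Delta F$.

Reduction modulo $u$ maps $\mathfrak k$ onto the simple Lie algebra $\mathfrak{so}_\infty$. Its kernel is nilpotent, so it is the largest nilpotent ideal of $\mathfrak k$. Any iterated bracket of $r$ elements of this ideal vanishes. On the other hand, the indices $\pm1,\pm2$ give a copy of $\mathfrak{sl}_2\otimes u\CC[u]/(u^r)$ inside it. Its nilpotency class is thus exactly $r-1$, which proves (c).
\end{proof}

\section{The essential structure constants}\label{s4}

\begin{proof}[Proof of Theorem~\ref{constants}]
Put $N=m+n+1\ge0$ and $s=\p_x$, so that $\nabla=1-e^{-s}$ on polynomials. By \eqref{pmk} and the proof of Proposition~\ref{brackets}, the symbol of $[L_{m,2k},L_{n,2\ell}]$ is the coefficient of $\nu^{2k}\tilde\nu^{2\ell}$ in
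\begin{equation}\label{two}
(x+\nu)_{m+1}(x+\tilde\nu+m)_{n+1}-(x+\tilde\nu)_{n+1}(x+\nu+n)_{m+1}.
\end{equation}
Write $x+\tilde\nu+m=(x+\nu+m+1)+(\tilde\nu-\nu-1)$ and apply Vandermonde's identity. The first product becomes
\[
\sum_{j=0}^{n+1}\binom{n+1}j(\tilde\nu-\nu-1)_j\,(x+\nu)_{N+1-j}.
\]
The second product is obtained by exchanging $(m,\nu)$ and $(n,\tilde\nu)$. Since $\nabla(x)_i=i\,(x)_{i-1}$,
\[
(x+\nu)_{N+1-j}=(N+1)_{1-j}\,e^{\nu s}(1-e^{-s})^{j-1}(x)_N,\qquad1\le j\le N+1.
\]
The two terms with $j=0$ combine to
\[
(e^{\nu s}-e^{\tilde\nu s})(x)_{N+1}=(N+1)\frac{e^{\nu s}-e^{\tilde\nu s}}{1-e^{-s}}\,(x)_N.
\]
So \eqref{two} is the result of applying the power series $\Xi_{m,n}(\nu,\tilde\nu;s)-\Xi_{n,m}(\tilde\nu,\nu;s)$ to $(x)_N$. Now $s^i(x)_N=i!\,p_{m+n,i}$, and these polynomials are linearly independent for $0\le i\le N$. By \eqref{parity}, only even $i$ occur in a skew symbol. The formula follows.
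\end{proof}

The vanishing of the constants for $h<k+\ell$ is the degree bound in the proof of Proposition~\ref{brackets}. Comparing leading coefficients gives, for $2k+2\ell\le m+n+1$,
\[
c_{m,2k,n,2\ell,2k+2\ell}=\bigl(m(1-2\ell)-n(1-2k)\bigr)\binom{m+1}{2k}\binom{n+1}{2\ell}\Big/\binom{m+n+1}{2k+2\ell}.
\]

\section{Genus-zero quadratic constraints}\label{s5}

Let $\p_\alpha=\p/\p v^\alpha$. Denote by $C_\alpha$ and $\mathcal U=E^\alpha C_\alpha$ the matrices of multiplication by $\p_\alpha$ and by the Euler field $E$; in particular $C_1=1$. The calibration $S_v(z):=\Phi(v;1/z)=1+\sum_{k\ge1}\Phi_k(v)z^{-k}$ is entire in $1/z$, and $\Phi_1e_1=v$. The flatness equations for $Y_v=S_vz^{-\mu}z^{-R}$ and the normalization of $\Phi$ (see \cite{Du2} or \cite[Section 2]{LYZZ}) become
\begin{equation}\label{flat}
z\p_\alpha S_v=C_\alpha S_v,\qquad S_v^*S_v=1,\qquad D_v:=S_vDS_v^{-1}=D_0+z^{-1}\mathcal U.
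\end{equation}
Define the $\CC[z]$-algebra
\[
\PP=\bigl\{P\in\End(V)((z^{-1}))\bigm|S_vPS_v^{-1}\in\End(V)[z]\text{ for all }v\in M\bigr\}.
\]
It is stable under $*$, and its scalar elements are $\CC[z]$. It embeds in $\End(V)[z]$, so it is a free $\CC[z]$-module of rank at most $l^2$.

\begin{proposition}\label{allQ}
For every calibrated Frobenius manifold,
\[
\Q=\CC\,\id\oplus\{\widehat A\mid A\in\mathcal A,\ A^*=-A\},\qquad\mathcal A:=\bigoplus_{n\ge0}\PP\,(zD)^nz^{-1}.
\]
The rank of $\PP$ over $\CC[z]$ equals $\dim\GG$.
\end{proposition}

We use two lemmas. The first is a form of Givental's description of the genus-zero cone \cite{Gi2}.

\begin{lemma}\label{cone}
Let $A$ be continuous and skew, and put $A_v=S_vAS_v^{-1}$. Then $\widehat A\in\Q$ if and only if $A_v(z\HH_+)\subset\HH_+$ for all $v$.
\end{lemma}

\begin{proof}
Put $\tilde t(z)=\sum_k\tilde t^{\alpha,k}e_\alpha z^k$ and
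\[
J(\bt)=\tilde t(z)+\sum_{k\ge0}\eta^{\alpha\beta}\frac{\p\F_0}{\p t^{\alpha,k}}\,e_\beta(-z)^{-k-1}.
\]
The leading term in \eqref{g0} is obtained by replacing $a(h)$ by $\e^{-1}\omega(J,h)$ in \eqref{hat}. It equals $\frac12\e^{-2}\omega(J,AJ)$. We may test its vanishing with $t^{\alpha,k}=0$ for $k>n$, for each $n\ge1$ in turn. Then $\F_0$ is holomorphic near the locus where $t^{\alpha,k}=0$ for all $k>0$.

Recall from \cite{Du1,DZ2} that the topological solution $v=v_{\rm top}(\bt)$ is the locally unique solution of $\sum_k\tilde t^{\alpha,k}\Phi_k(v)e_\alpha=0$, that is, of $\pi_+S_v\tilde t\in z\HH_+$. Recall also that $\p\F_0/\p t^{\alpha,i}=\sum_j\Omega_{\alpha,i;\beta,j}(v)\tilde t^{\beta,j}$, where
\[
\sum_{i,j\ge0}\Omega_{\alpha,i;\beta,j}\,w_1^iw_2^j=\frac{\eta(\Phi(v;w_1)e_\alpha,\Phi(v;w_2)e_\beta)-\eta_{\alpha\beta}}{w_1+w_2}.
\]
Setting $w_1=-1/z$ and expanding in $w_2$ gives $J=S_v^{-1}\pi_+S_v\tilde t$. Thus $J\in S_v^{-1}z\HH_+$. Since $\HH_+$ is isotropic, the condition of the lemma is sufficient.

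Conversely, let $\widehat A\in\Q$. Fix $v$, and let $q\in z\HH_+$ have degree at most $n$ and be close to $-e_1z$. Then $\tilde t=\pi_+S_v^{-1}q$ is close to $v-e_1z$ and satisfies $\pi_+S_v\tilde t=q$. Hence $v_{\rm top}(\bt)=v$ and $J=S_v^{-1}q$. So $\omega(q,A_vq)=0$ for these $q$, and by polarization $\omega(z\HH_+,A_vz\HH_+)=0$.

Differentiating $\omega(q,A_vq)=0$ in $v^\alpha$ gives $\omega(z^{-1}C_\alpha q,A_vq)=0$. For $q$ close to $-e_1z$, the vectors $z^{-1}C_\alpha q$ span $\HH_+/z\HH_+$. Thus $A_vq\in\HH_+^\perp=\HH_+$. By linearity this holds for all $q\in z\HH_+$.
\end{proof}

\begin{lemma}\label{diffop}
Let $B$ be a continuous endomorphism of $\HH$ such that $(\ad z^{-1})^kB$ preserves $\HH_+$ for every $k\ge0$. Then $B$ is a finite sum $\sum_nB_n(z)(z^2\p_z)^n$ with $B_n\in\End(V)[z]$.
\end{lemma}

\begin{proof}
Write $B(yz^j)=\sum_mz^{j+m}b_m(j)y$ for $y\in V$. The hypothesis says that $\nabla^kb_m(j)=0$ for $0\le j<k-m$. Put $c=\nabla^{m+1}b_m$ if $m\ge0$, and $c=b_m$ if $m<0$. Then $\nabla^ic(0)=\nabla^ic(i)=0$ for all $i\ge0$. By induction on $i$, the function $c$ vanishes on $[-i,i]$. Hence $b_m=0$ for $m<0$, and $b_m$ is a polynomial of degree at most $m$ for $m\ge0$.

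By continuity, $B$ maps $V[[z^{-1}]]$ into $z^NV[[z^{-1}]]$ for some $N\ge0$. So $b_m(j)=0$ for $N-m<j\le0$. For large $m$ we also have $b_m(j)=0$ for $1\le j\le N+1$. This gives $m+1$ zeros, so $b_m=0$ for large $m$. The claim now follows from $z^m(z\p_z)_n=z^{m-n}(z^2\p_z)^n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{allQ}]
By \eqref{flat}, $zD_v$ is the sum of $z^2\p_z$ and a matrix polynomial in $z$. So it preserves $\HH_+$, and every skew element of $\mathcal A$ satisfies the condition of Lemma~\ref{cone}.

Conversely, let $\widehat A\in\Q$. Then $A_vz$ preserves $\HH_+$ for all $v$, and so does $\p_1^k(A_vz)=(\ad z^{-1})^k(A_vz)$. By Lemma~\ref{diffop}, $A_vz$ is a finite sum $\sum_nB_{v,n}(z)(zD_v)^n$ with polynomial coefficients. Therefore
\[
Az=\sum_n\bigl(S_v^{-1}B_{v,n}S_v\bigr)(zD)^n.
\]
The expansion of a differential operator in powers of $zD$ is unique. So these coefficients do not depend on $v$, and they lie in $\PP$.

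We now compute the rank. Let $P\in\PP$ and $B=S_vPS_v^{-1}$. By \eqref{flat}, $z\p_\alpha B=[C_\alpha,B]$, and
\[
[D_v,B]=z\p_zB+[\mu,B]+E^\alpha\p_\alpha B
\]
is a polynomial in $z$. Hence $\ad D$ preserves $\PP$. It also preserves the finite-dimensional subspace of elements of any bounded degree in $z$. Its generalized eigenvectors are eigenvectors of $\ad D_0$, since $\ad\RR$ is nilpotent and commutes with $\ad D_0$. So $\PP$ is stable under $\ad\RR$, and it is spanned by Laurent polynomials $P=z^{\sigma-\mu}Gz^\mu$ with $\sigma\in\CC$ and $G$ constant. For such an element,
\[
Y_vGY_v^{-1}=z^{-\sigma}\sum_{i\ge0}\frac{(-\log z)^i}{i!}\,S_v\bigl((\ad\RR)^iP\bigr)S_v^{-1}
\]
is a finite sum of functions of moderate growth. Thus evaluation at $z=1$ maps $\PP$ into $\GG$. Its kernel is $(z-1)\PP$, because $P(1)=0$ implies $B(1)=0$.

It remains to show that this map is onto. The space $\GG$ is stable under conjugation by the monodromy $e^{2\pi i\mu}e^{2\pi iR}$, whose two factors commute. By the Jordan decomposition, $\GG$ is stable under $\ad R$ and is spanned by matrices $G$ with $e^{2\pi i\mu}Ge^{-2\pi i\mu}=e^{2\pi i\sigma}G$ for some $\sigma$. For such a $G$, the matrix $P=z^{\sigma-\mu}Gz^\mu$ is a Laurent polynomial, and
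\[
S_vPS_v^{-1}=z^\sigma Y_v\bigl(z^RGz^{-R}\bigr)Y_v^{-1}
\]
is single-valued and of moderate growth. So for each $v$ it has at most a pole at $z=0$. Its Laurent coefficients are holomorphic in $v$. By Baire's theorem and the identity theorem, the order of the pole is bounded on $M$. Hence $z^NP\in\PP$ for some $N$, and this element has the value $G$ at $z=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
Since $(zD)^nz^{-1}=z^{n-1}(D-1)_n$, the space $\mathcal A_0$ in \eqref{A0} equals $\bigoplus_n\CC[z](zD)^nz^{-1}$. In particular $\Vl\subset\Q$.

(a) Let $\widehat A\in\Q\cap\Vf$, with $A=\sum_mz^mf_m(D)$ skew. By Proposition~\ref{allQ}, $A$ is a differential operator, so a power of $\ad z^{-1}$ annihilates it. Thus a power of $\nabla$ annihilates each $f_m$, and $f_m$ is a polynomial. Its degree is at most $m+1$ by Theorem~\ref{main}, so $A\in\mathcal A_0$.

(b) If $\dim\GG=1$, then $\PP$ has rank one and contains $1$. So $\PP=\CC[z]$ and $\mathcal A=\mathcal A_0$. If $\dim\GG>1$, then $\PP$ contains a nonscalar $P$ with $P^*=\pm P$. One of $P$, $Pz^{-1}$ is then a skew element of $\mathcal A$ outside $\mathcal A_0$.

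(c) Work near a point where the eigenvalues $u_1,\dots,u_l$ of $\mathcal U$ are distinct, and put $U={\rm diag}(u_1,\dots,u_l)$. We use the following facts from \cite[Lecture 4]{Du2}.
\begin{itemize}
\item There are fundamental solutions $Y_\pm$ on two sectors of opening greater than $\pi$ that cover $\CC^*$. As $z\to0$ in its sector, $Y_\pm e^{-U/z}$ tends to the invertible matrix whose columns are the normalized idempotents.
\item On the two overlaps, $Y_+=Y_-\mathbb S$ and $Y_+=Y_-\mathbb S^T$ respectively, and $\mathbb S_{ii}=1$.
\item The matrices $\mathbb S$ and $Y_v^{-1}Y_\pm$ are locally independent of $v$.
\end{itemize}

Let $G\in\GG$, and write $Y_vGY_v^{-1}=Y_\pm G_\pm Y_\pm^{-1}$ on the first overlap. Then $G_-\mathbb S=\mathbb SG_+$. For $i\ne j$, each sector contains a ray on which $e^{(u_i-u_j)/z}$ grows exponentially. So $G_\pm$ are diagonal. Comparing entries in $G_-\mathbb S=\mathbb SG_+$ shows that $G_+=G_-$, and that the diagonal entries are constant on the components of the graph. Hence $\dim\GG\le c$.

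Let $\Pi_1,\dots,\Pi_c$ be the diagonal projectors given by the components. They commute with $\mathbb S$ and $\mathbb S^T$, so the functions $Y_\pm\Pi_aY_\pm^{-1}$ glue to a holomorphic function $B_a(v;z)$ on $\CC^*$. It is bounded near $z=0$. It equals $Y_vG_aY_v^{-1}$ for a constant matrix $G_a$, so it has polynomial growth at infinity. Thus $B_a$ is a polynomial in $z$, and $B_a(v;0)$ is multiplication by the sum of the idempotents in the $a$th component.

The matrix
\[
P_a:=S_v^{-1}B_aS_v=z^{-\mu}z^{-R}G_az^Rz^\mu
\]
does not depend on $v$. It lies in $\PP$ by the identity theorem, and it commutes with $D=z^{-\mu}z^{-R}(z\p_z+\frac12)z^Rz^\mu$. The $P_a$ are nonzero orthogonal idempotents with sum $1$. As $\PP$ has rank at most $c$, every $P\in\PP$ equals $\sum_af_aP_a$ with rational functions $f_a$. These are polynomials, because $f_a\tr\Pi_a=\tr(PP_a)\in\CC[z]$. So $\PP=\bigoplus_a\CC[z]P_a$.

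The involution $*$ permutes the minimal idempotents $P_a$. It fixes each of them, since the matrices $B_a(v;0)$ are distinct and self-adjoint. Therefore $\mathcal A=\bigoplus_aP_a\mathcal A_0$, and its skew part is the direct sum of $c$ commuting copies of the skew part of $\mathcal A_0$. Finally $\dim\GG=c$, so the last assertion follows from (b).
\end{proof}

\begin{corollary}\label{examples}
Let $M$ be generically semisimple. Then $\Q=\Vl$ in each of the following cases:

{\rm(i)} some tangent algebra $T_vM$ is local, as for the orbit space of an irreducible finite Coxeter group;

{\rm(ii)} $M$ is the even quantum cohomology of a connected smooth projective variety $X$, and the quantum product converges near the large radius limit.
\end{corollary}

\begin{proof}
The polynomial $B_a=S_vP_aS_v^{-1}$ is defined on all of $M$. By analytic continuation, $B_a(v;0)$ is everywhere multiplication by an idempotent, and its trace is the size of the $a$th component. In case (i) that idempotent must be the unit, so $c=1$.

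In case (ii), since $c$ does not depend on the calibration, we may use the Gromov--Witten calibration. We may also take $M$ invariant under translation by $2\pi iH^2(X,\ZZ)$. The divisor equation gives $S_{v+2\pi i\gamma}=S_ve^{2\pi i\gamma/z}$ for $\gamma\in H^2(X,\ZZ)$. It also gives $S_ve^{-v/z}\to1$ as $v\in H^2(X,\CC)$ tends to the large radius limit.

Conjugation by $e^{2\pi i\gamma/z}$ therefore preserves $\PP$ and permutes the $P_a$, so some power of it fixes them. Cup product with $\gamma$ is nilpotent, and taking the logarithm shows that it commutes with $P_a$. Hence $B_a\to P_a$ coefficientwise in the large radius limit. The limit of $B_a(v;0)$ is thus cup product with a nonzero idempotent class. This class is $1$, and again $c=1$.
\end{proof}

\begin{remark}
The other extreme also occurs. For the cubic potential of the algebra $\CC[y]/(y^l)$, the matrix $S_v=\exp(v^\alpha C_\alpha/z)$ is $e^{v^1/z}$ times a unipotent matrix polynomial in $1/z$. So $\GG=\End(V)$, and $\PP$ has the largest possible rank $l^2$.
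\end{remark}

\end{document}
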